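\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Rib}{\operatorname{Rib}}

\begin{document}

\title{A Short Proof of the Linear Upper Bound on Ribbonlength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{ribbonlength, folded ribbon knot, bridge number}
\subjclass[2020]{57K10}

\begin{abstract}
The ribbonlength of a knot or link measures how short a strip of unit width can be if it is to be tied in that link and folded flat.
Kim, No and Yoo proved that
$$\Rib(K)\leq 2.5c(K)+1,$$
where $c(K)$ is the crossing number.
We give a short proof by looking at a diagram edge-on.
From this direction the underpasses use arbitrarily little ribbon, and one pleated strip of length close to $2\sqrt3$ serves for any overpass.
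Hence the ribbonlength is at most $2\sqrt3$ times the bridge number, and the linear bound follows.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

When a knot is tied in a physical material, it is natural to ask how much of the material is needed.
Kauffman~\cite{K} posed this question for a strip of paper that is knotted, closed up and pressed flat.
We recall the resulting invariant, following~\cite{DHLM,DKTZ}.

\begin{definition}
A {\it folded ribbon link\/} is a collection of closed strips of width $1$, folded flat into the plane along finitely many disjoint fold lines, with consistent crossing information where sheets overlap.
The {\it ribbonlength\/} $\Rib(K)$ of a knot or link $K$ is the infimum of the total length of the strips over all folded ribbon links whose core represents $K$.
\end{definition}

Diao and Kusner conjectured that $\Rib(K)$ grows at most linearly with the crossing number $c(K)$.
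Tian~\cite{T} obtained a quadratic bound, and Denne~\cite{D} a bound of order $c(K)^{3/2}$.
Kim, No and Yoo~\cite{KNY} settled the conjecture with the following theorem.

\begin{theorem} \label{thm:main}
Every knot or link $K$ satisfies
$$\Rib(K)\leq 2.5c(K)+1.$$
\end{theorem}

Their proof converts a leveled diagram into a binary grid diagram, rewrites and sorts its blocks, and assembles the ribbon by induction.
Yoo~\cite{Y2} later proved $\Rib(K)\leq 2c(K)$ by a shorter route.
There a spanning tree of the checkerboard graph gives a Kauffman state, the state gives a binding circle, the circle gives a four-page presentation, and the presentation is realized by a stack of squares.
Both proofs first put the link in a special form that suits the folding.

In this paper we fold the ribbon directly from an arbitrary diagram.
We stand the ribbon on the diagram like a wall and press the picture flat from the side.
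Only the places where the ribbon must climb over itself then cost any length, and the same piece of ribbon is used at all of them.
This gives a bound in terms of the bridge number $b(K)$, which appears to be new.

\begin{theorem} \label{thm:bridge}
Every knot or link $K$ satisfies
$$\Rib(K)\leq 2\sqrt3\,b(K).$$
\end{theorem}

For a nontrivial non-split link, putting one overpass at each crossing shows that $b(K)\leq c(K)$.
So the conjecture follows from Theorem~\ref{thm:bridge} with no combinatorial argument.
To reach the constant in Theorem~\ref{thm:main} we use the classical inequality $b(K)\leq \frac12c(K)+1$ for non-split links, and treat the few links with at most four crossings directly.

The idea of pleating a ribbon into a thin rod, around which more ribbon can be wound at almost no cost, is Hennessey's {\it escape accordion\/}~\cite{H}.
Denne and Patterson~\cite{DP} and Denne~\cite{D2} used it to bound the ribbonlength of $(2,q)$-torus knots, twist knots and pretzel links independently of the number of twists.
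Our pleat is a variant of this accordion.
The new point is that it handles a whole diagram, and not only a twist region.

Section~\ref{sec:pre} fixes conventions and recalls the bridge number.
Section~\ref{sec:construction} constructs the ribbon and proves Theorem~\ref{thm:bridge}.
Section~\ref{sec:riblen} deduces Theorem~\ref{thm:main}.

\section{Preliminary} \label{sec:pre}

\subsection{Layers of a folded ribbon} \label{subsec:layers}\

We always fold into the $xy$-plane.
As in~\cite{DP,H,Y2}, fold lines are disjoint on the strip, and their images may overlap after folding.
We specify crossing information by a continuous function $z$ on the strips such that $(x,y,z)$ embeds them in $\mathbb R^3$.
Of two overlapping sheets, the one with larger $z$ is on top, and the link type is that of the embedded core.
The function $z$ only orders the layers and contributes nothing to the length.

\subsection{Bridge number} \label{subsec:bridge}\

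A diagram has {\it $b$ overpasses\/} if its components are divided into $b$ overpasses and $b$ underpasses, occurring alternately, so that at each crossing an overpass goes over an underpass.
Thus the overpasses are disjoint simple arcs, and so are the underpasses.
The {\it bridge number\/} $b(K)$ is the least such $b$ over all diagrams of $K$.
It is a standard fact that $b(K)$ is also the least number of local maxima of a height function on a representative of $K$; see~\cite{S} or~\cite[Chapter~2]{BZ}.

The next inequality is well known.
It follows from Ohyama's bound on the braid index~\cite{O}, which was reproved in~\cite{NOY} by bisected vertex leveling.
For completeness we give a direct proof.
It uses only the vertex order behind that leveling, which is an $st$-numbering in the sense of~\cite{LEC}.

\begin{proposition} \label{prop:bc}
If $K$ is non-split, then $b(K)\leq \frac12c(K)+1$.
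\end{proposition}

\begin{proof}
We may assume that $K$ is nontrivial.
A minimal diagram has no nugatory crossing, so it is a connected plane graph $G$ with $c=c(K)\geq2$ vertices, no loop and no cut vertex.

We number the vertices so that, for each $i<c$, both $v_1,\dots,v_i$ and $v_{i+1},\dots,v_c$ span connected subgraphs.
Choose distinct $v_1$ and $v_c$.
For $1<i<c$, let $H$ be the connected graph $G-\{v_1,\dots,v_{i-1}\}$.
Among the vertices of $H$ with a neighbor outside $H$, let $v_i$ be one farthest from $v_c$ in $H$.
Then $v_i\neq v_c$, since $v_c$ is not a cut vertex of $G$.
Since $v_i$ is not a cut vertex either, a component of $H-v_i$ missing $v_c$ would contain a vertex with a neighbor outside $H$, and this vertex would be farther from $v_c$.
So $H-v_i$ is connected, as required.

Now lift the two strands at $v_i$ to heights $i$ and $i+\frac12$ above the diagram, and make the height monotone along each edge.
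For $1<i<c$, the vertex $v_i$ has an earlier and a later neighbor, so its strands are not both maxima or both minima.
Nor can one be a maximum and the other a minimum: closing the first through earlier vertices and the second through later ones would give two closed plane curves that cross exactly once.
Hence there are at most $(c-2)+4$ local extrema, and half of them are maxima.
\end{proof}

\section{Construction} \label{sec:construction}

The construction needs one folded piece, a thin pleat that carries the ribbon sideways by more than its width.
We call the two sides of length $1$ of a rectangular strip its {\it ends}.

\begin{lemma} \label{lem:pleat}
Let $\ell>\sqrt3$ and $\eta>0$.
A strip of length $\ell$ can be folded flat into the region $|y|<\eta$ so that one end is the segment $[-1,0]\times\{0\}$ and the other end lies in the half-plane $x>0$.
The fold lines are disjoint from each other and from the ends.
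\end{lemma}

\begin{figure}[h!]
\begin{tikzpicture}[scale=2.3]
\draw[thick] (0,0) rectangle (1.8,1);
\foreach \t in {0.216,0.453,0.742,1.14}{
  \draw (0,0)--(\t,1);
  \draw (1.8,1)--(1.8-\t,0);}
\draw[dotted] (0,0)--(1.8,1);
\node[below left] at (0,0) {$P$};
\node[above left] at (0,1) {$Q$};
\node[above right] at (1.8,1) {$R$};
\node[below right] at (1.8,0) {$S$};
\end{tikzpicture}
\hspace{1.2cm}
\begin{tikzpicture}[scale=1.15]
\filldraw[fill=gray!25] (-1,0)--(0,0)--(1.1,0.3)--(1.1,2.2)--(0,2.5)--(-1,2.5)
  --(-1,2.2)--(0.1,1.9)--(0.1,0.6)--(-1,0.3)--cycle;
\draw[very thick] (-1,1)--(0,1);
\draw[very thick] (-1,1.5)--(0,1.5);
\node[left] at (-1,1.25) {\small walls};
\node[right] at (1.1,0) {\small $z=p$};
\node[right] at (1.1,0.6) {\small $z=p'$};
\node[right] at (1.1,1.9) {\small $z=q'$};
\node[right] at (1.1,2.5) {\small $z=q$};
\node[below] at (-1,0) {\small $x=-1$};
\node[below] at (0.1,0) {\small $x=0$};
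\end{tikzpicture}
\caption{The fold lines of the pleat, and a bridge seen along the $y$-axis}
\label{fig:pleat}
\end{figure}

\begin{proof}
Let the strip be the rectangle $PQRS$ with ends $PQ$ and $RS$, and hold $P$ at $(-1,0)$ and $Q$ at $(0,0)$.
Its diagonal has length $|PR|=\sqrt{1+\ell^2}>2$.
Divide each of the angles $QPR$ and $PRS$ into $n$ equal parts, and fold along the dividing lines, as in Figure~\ref{fig:pleat}.

The triangle $PQR$ closes like a fan into a sector at $P$ with one side along $PQ$.
The triangle $PRS$ closes into a sector at $R$ with one side along $RP$.
Both sectors have angle less than $\pi/(2n)$.
So as $n\to\infty$, the folded position of a point $X$ converges uniformly to
$$
\big(|PX|-1,\,0\big)\ \text{ for } X\in PQR,
\qquad
\big(|PR|-1-|RX|,\,0\big)\ \text{ for } X\in PRS.
$$
On the end $RS$, the limiting $x$-coordinate is at least $|PR|-2>0$.
Thus for large $n$ the strip lies in $|y|<\eta$ and $RS$ lies in $x>0$.

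Finally, separate the fold lines by sliding their endpoints at $P$ and $R$ slightly along the long sides.
The folded position depends continuously on the fold lines, so both conditions still hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bridge}]
Fix $\ell>\sqrt3$ and $\varepsilon>0$.
Draw a diagram $D$ of $K$ with $b=b(K)$ overpasses in the $yz$-plane, viewed from the positive $x$-axis.
After a planar isotopy, the overpasses are vertical segments (parallel to the $z$-axis) and the underpasses are polygonal arcs with no vertical edge.
We also arrange that the underpasses leave the top of each overpass upward and the bottom downward.

\bigskip
\noindent
{\bf Step I.} Replacing the underpasses by walls

Compress $D$ in the $y$-direction until the underpasses travel a total distance less than $\varepsilon$ in that direction.
Replace each underpass $u$ by the {\it wall\/} $[-1,0]\times u$.
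Its projection to the $xy$-plane is a flat folded strip of width $1$, with a fold wherever $y$ changes direction along $u$.
These strips have total length less than $\varepsilon$.

\bigskip
\noindent
{\bf Step II.} Replacing the overpasses by bridges

Let $\{y_0\}\times[p,q]$ be an overpass.
Choose $p<p'<q'<q$ so that its crossings lie in $p'<z<q'$, and put $N=[y_0-\eta,y_0+\eta]\times[p,q]$.
For small $\eta$, the rectangles $N$ of different overpasses are disjoint, and the underpasses meet $N$ only at the two endpoints of the overpass and in $p'<z<q'$.

Take two copies of the pleat of Lemma~\ref{lem:pleat}, both translated by $y_0$ in the $y$-direction, and join their ends in $x>0$ by a fold.
We call this strip a {\it bridge}.
It has length $2\ell$, and both of its ends lie on $[-1,0]\times\{y_0\}$.
Sweep it out by disjoint segments running across it, including its ends and all its fold lines.
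Let $z$ be constant on each segment and increase strictly from $p$ to $q$ along the sweep.
A neighborhood of the middle fold lies in $x>0$, and we let $z$ run through the whole interval $[p',q']$ within this neighborhood.
See Figure~\ref{fig:pleat}.

\bigskip
\noindent
{\bf Step III.} The result is a folded ribbon link representing $K$

The ends of the bridges coincide with the ends of the walls, so the pieces join into closed strips.
Each joint is either flat or a fold, and all fold lines are disjoint.

The walls are embedded and disjoint, because the underpasses are.
Each bridge is embedded, because each of its $z$-levels is a single segment, and different bridges lie over disjoint rectangles $N$.
Away from its ends, a bridge could meet a wall only in $p'<z<q'$.
There the bridge lies in $x>0$ and the wall lies in $x\leq0$.
So the ribbon is embedded.

Seen from the positive $x$-axis, the core follows the underpasses of $D$ and rises monotonically through each $N$, in front of the walls.
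Straightening its $y$-coordinate to $y_0$ within each $N$ is an isotopy, after which it projects to $D$.
Hence the core represents $K$, and $\Rib(K)\leq 2\ell b+\varepsilon$.
Let $\ell\to\sqrt3$ and $\varepsilon\to0$.
\end{proof}

\section{An upper bound of ribbonlength} \label{sec:riblen}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $\Rib(K)\leq2.5c(K)$.
Suppose that $K$ is the split union of non-split links $K_j$.
A diagram of $K$ contains a diagram of each $K_j$, so $\sum c(K_j)\leq c(K)$.
Ribbons can be laid side by side, so $\Rib(K)\leq\sum\Rib(K_j)$.
We may therefore assume that $K$ is non-split.

By Theorem~\ref{thm:bridge} and Proposition~\ref{prop:bc},
\begin{equation} \label{eq:sqrt3}
\Rib(K)\leq 2\sqrt3\,b(K)\leq\sqrt3\,\big(c(K)+2\big),
\end{equation}
which is less than $2.5c(K)$ when $c(K)\geq5$.

Up to mirror image, the non-split links with $c(K)\leq4$ are the unknot, the trefoil, the figure-eight knot, the $(2,4)$-torus link, and the chains of two and three rings (see the tables in~\cite{R}; the last chain is the connected sum of two Hopf links).
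The unknot has ribbonlength $0$.
The next three have $b(K)=2$ and $c(K)\geq3$, so $\Rib(K)\leq4\sqrt3<2.5c(K)$.

For the chain of $k=2$ or $3$ rings, press an ordinary paper chain flat.
That is, make each ring a doubled rectangle slightly longer than it is wide, and stack the rings so that consecutive ones are perpendicular and have interleaved layers.
Each ring has length as close to $2$ as we like, and $c(K)=2k-2$.
So $\Rib(K)\leq2k<2.5c(K)$.
\end{proof}

\begin{remark}
For non-split links, \eqref{eq:sqrt3} is smaller than Yoo's bound $2c(K)$ exactly when $c(K)\geq13$.
The coefficient $\sqrt3$ was previously obtained for alternating links with a bipartite dual graph~\cite{Y1}.
Theorem~\ref{thm:bridge} also gives $\Rib(K)\leq4\sqrt3<6.93$ for every two-bridge knot or link, which halves the bound $8\sqrt3$ proved in~\cite{DP} for $(2,q)$-torus knots.
\end{remark}

\end{document}
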